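\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{tcor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}[lem]{Claim}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}^{\alpha}_{n,m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FAIL}{\textup{\textsc{fail}}}
\newcommand{\cw}{\textup{\textsf{Clocked-walk}}}
\newcommand{\tw}{\textup{\textsf{Tree-walk}}}
\newcommand{\se}{\textup{\textsf{Sample-edge}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\procbox}[2]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\begin{enumerate}#2\end{enumerate}\end{minipage}}\end{center}}

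\title{The Worst-Case Complexity of Sampling Edges\\ in Graphs of Bounded Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of returning every edge of a graph with probability $(1\pm\eps)/m$, using degree and neighbor queries, when the graph has $n$ vertices, $m$ edges and arboricity at most $\alpha$. Let $a=n\alpha/m$ and $\Lambda=\log(2n/\alpha)$. Eden, Ron and Rosenbaum (ICALP 2019) solved this problem with $O(a\log^3 n/\eps)$ queries in expectation. We show that the optimal number of queries, when the bound must hold on \emph{every} execution, is
\[
\Theta\left(\min\left\{n,\;\; a\log\frac1\eps+\frac{\Lambda}{\log(2+\Lambda/a)}\right\}\right).
\]
The upper bound holds for all parameters. The lower bound holds whenever $\alpha^2\le m\le(1-\Omega(1))\alpha(n-\alpha)$, and for constant $\eps$ up to $m=\alpha(n-\alpha)$. In particular, the complexity for trees and constant $\eps$ is $\Theta(\log n/\log\log n)$. We also determine the trade-off between the worst-case number of queries $Q$ and the expected number $q\le Q$. In the sublinear regime, the pair $(q,Q)$ is achievable if and only if, up to constant factors, $q\ge a$, $Q\ge a\log(1/\eps)$ and $Q\log(2+q/a)\ge\Lambda$.
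\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $V=\{1,\dots,n\}$ with $m\ge1$ edges. An algorithm has access to $G$ through \emph{degree queries}, which return the degree $d(v)$ of a vertex $v$, and \emph{neighbor queries}, which return the $i$th neighbor of $v$. Its goal is to output each edge with probability $(1\pm\eps)/m$. This pointwise guarantee is what allows the output to replace uniform edge samples in algorithms such as the subgraph counter of Assadi, Kapralov and Khanna~\cite{AKK19}, for which a tiny set of edges may be all that matters.

Eden, Ron and Rosenbaum~\cite{ERR19} showed that the cost of this task is governed by the arboricity. If the arboricity is at most $\alpha$, their algorithm makes $O(\frac{n\alpha}{m}\cdot\frac{\log^3n}{\eps})$ queries in expectation, and $\Omega(n\alpha/m)$ queries are needed. They also found a second obstacle: even on trees, where $n\alpha/m=O(1)$, an algorithm limited to $o(\log n/\log\log n)$ queries cannot give every edge its share. This leaves open how the two obstacles combine, which power of $\log n$ is needed, and what the right dependence on $\eps$ is.

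We answer these three questions for the worst-case number of queries. The logarithmic cost turns out to be additive, the bound $\log n/\log\log n$ is tight for trees, and accuracy costs a factor $\log(1/\eps)$ in the term $n\alpha/m$ only. We also show that the optimal worst-case cost and the optimal expected cost cannot in general be attained by the same algorithm, and we determine the whole trade-off between them.

\subsection{Problem definition}

The \emph{arboricity} of $G$ is the least number of forests into which $E$ can be partitioned. We write $\cG$ for the family of graphs with $n$ vertices, $m$ edges and arboricity at most $\alpha$, with arbitrary orderings of the adjacency lists. Throughout, $\alpha\le n$ is a positive integer, $0<\eps\le1/2$, logarithms are to base $2$, and
\[
a=\frac{n\alpha}{m},\qquad \Lambda=\log\frac{2n}{\alpha}.
\]
Both quantities are at least $1$. In terms of the average degree $d$, we have $a=2\alpha/d$.

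\begin{dfn}
A randomized algorithm is an \textbf{$\eps$-sampler} for a family of graphs if, on every graph $G$ in the family, it returns either an edge of $G$ or \FAIL, and it returns each edge with probability in $[(1-\eps)/m,(1+\eps)/m]$. It has \textbf{budget} $Q$ if it never makes more than $Q$ queries. It has \textbf{mean cost} $q$ if on every input it makes at most $q$ queries in expectation.
\end{dfn}

The probabilities in this definition are unconditional, so an $\eps$-sampler fails with probability at most $\eps$. Failure has to be allowed, because an algorithm with a sublinear budget may see only isolated vertices. Remark~\ref{rem:fail} treats the variant in which the algorithm may fail with probability $1/3$. We count queries only, and algorithms may draw uniform real numbers.

\subsection{Results}

Our main result determines the optimal budget.

\begin{thm}\label{thm:main}
For all $n,m,\alpha$ and $\eps$ there is an $\eps$-sampler for $\cG$ with budget
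\[
O\left(\min\left\{n,\;\; a\log\frac1\eps+\frac{\Lambda}{\log(2+\Lambda/a)}\right\}\right).
\]
For every fixed $c\in(0,1)$, this is optimal up to a constant factor whenever $\alpha^2\le m\le(1-c)\alpha(n-\alpha)$. For every fixed $\eps$, it is optimal whenever $n\ge3$ and $\alpha^2\le m\le\alpha(n-\alpha)$.
\end{thm}

The upper bound comes from the next theorem, in which a parameter $K$ trades the mean cost against the budget.

\begin{thm}\label{thm:ub}
There is an algorithm that, given $n,\alpha,\eps$, a parameter $K\ge2$ and a number $m_0\ge1$, is an $\eps$-sampler for the $n$-vertex graphs with arboricity at most $\alpha$ and at least $m_0$ edges. With $a_0=n\alpha/m_0$, its budget is
\[
O\left(a_0\left(K+\log\frac1\eps\right)+\frac{\Lambda}{\log K}\right).
\]
On such a graph with $m$ edges it makes $O(Ka)$ queries in expectation.
\end{thm}

We prove two lower bounds. Both hold even if the algorithm may also make \emph{pair queries}, which ask whether two given vertices are adjacent. The first is elementary, and its bound on $q$ is essentially Theorem~2 of~\cite{ERR19}.

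\begin{thm}\label{thm:lb-general}
Let $n\ge3$ and $\alpha^2\le m\le\alpha(n-\alpha)$, and suppose that an $\eps$-sampler for $\cG$ has mean cost $q$ and budget $Q$. Then $q=\Omega(a)$. If $m\le(1-c)\alpha(n-\alpha)$ for a fixed $c\in(0,1)$, then also $Q=\Omega(\min\{n,a\log(1/\eps)\})$.
\end{thm}

\begin{thm}\label{thm:lb-tree}
Let $n\ge3$ and $\alpha^2\le m\le\alpha(n-\alpha)$. Every $\eps$-sampler for $\cG$ with mean cost $q$ and budget $Q$ satisfies $Q\log(2+q/a)=\Omega(\Lambda)$.
\end{thm}

Together these theorems describe all achievable pairs of costs.

\begin{tcor}\label{cor:tradeoff}
Fix $c\in(0,1)$. Let $\alpha^2\le m\le(1-c)\alpha(n-\alpha)$, $a\log(1/\eps)\le n$ and $q\le Q$. If
\[
q\ge a,\qquad Q\ge a\log(1/\eps),\qquad Q\log(2+q/a)\ge\Lambda,
\]
then $\cG$ has an $\eps$-sampler with mean cost $O(q)$ and budget $O(Q)$. Conversely, if it has an $\eps$-sampler with mean cost $q$ and budget $Q$, then all three inequalities hold up to constant factors.
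\end{tcor}

\subsection{Discussion of the results}

\paragraph{The logarithmic cost is additive.}
Stopping the algorithm of~\cite{ERR19} after sufficiently many attempts gives an $\eps$-sampler with budget $O(a\,\eps^{-1}\log(1/\eps)\log^3n)$. The bound in Theorem~\ref{thm:main} is always $O(a\log(1/\eps)+\log n)$, so the overhead in $n$ disappears once $a\ge\log n$. For smaller $a$, the answer can exceed the sum of the two lower bounds of~\cite{ERR19}. For example, if $\alpha=1$, $a=\log n/\log\log n$ and $\eps$ is constant, the optimal budget is $\Theta(\log n/\log\log\log n)$.

\paragraph{Expected cost versus worst-case cost.}
Consider trees and constant $\eps$. By Theorems~\ref{thm:ub} and~\ref{thm:lb-tree}, the best budget compatible with constant mean cost is $\Theta(\log n)$, while the optimal budget $\Theta(\log n/\log\log n)$ forces mean cost $(\log n)^{\Omega(1)}$. The lower bound for trees in~\cite[Theorem~3]{ERR19} is stated for the expected number of queries, but its proof (Proposition~4.1 there) concerns algorithms with a fixed budget. Theorem~\ref{thm:ub} shows that it must be read as a bound on the budget, and that it is then tight.

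\paragraph{On knowing the number of edges.}
The bound $m_0$ serves only to fix the budget in advance. If nothing is known about $m$, one can apply Theorem~\ref{thm:ub} with $m_0=1$, $K=2$ and $\eps/3$, and restart on failure. This gives the guarantee of~\cite[Theorem~1]{ERR19}, from the same input, without the factor $\log^3n/\eps$.

\paragraph{The range of parameters.}
Assuming $\alpha^2\le m$ loses little, since every graph has arboricity at most $\lceil\sqrt m\rceil$. The slack $c$ is used only for the factor $\log(1/\eps)$. We do not determine the dependence on very small $\eps$ when the graph is promised to have almost as many edges as its arboricity allows. For (connected) trees, for instance, our bounds match only when $\log(1/\eps)=O(\log n/\log\log n)$.

\subsection{A high-level presentation of the algorithm and lower bounds}

\subsubsection{The algorithm}

It suffices to sample a vertex from a distribution pointwise close to $\pi(v)=d(v)/2m$. Call a vertex \emph{light} if its degree is at most $K\alpha$, and \emph{heavy} otherwise. As in~\cite{ERR19}, we find low-degree vertices by rejection sampling and reach the others by random walks. The walk in~\cite{ERR19} is aborted when it returns to a light vertex. We use instead processes that preserve $\pi$ and are never aborted. Their analysis rests on one fact: from \emph{every} starting vertex, a random walk of length $O((\Lambda+\log(1/\eps))/\log K)$ is very likely to spend a constant fraction of its time at light vertices.

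\paragraph{Attaining the optimal budget.}
We let the walk jump, at rate $w(v)=\min\{1,\alpha/d(v)\}$, to a new vertex chosen with probability proportional to $\min\{d(v),\alpha\}$. Such a vertex, which we call a \emph{seed}, costs $O(a)$ queries. The resulting chain has a constant spectral gap, even when $G$ is disconnected. After $O(\log(K/\eps))$ steps it is close to $\pi$ on average. Running it until it is close at every vertex would take about $\log n$ further seeds, which is too many.

We therefore add a second phase, in which jumps are triggered by a clock. The clock runs on a circle and advances by $w(v)$ at each visit to $v$. If it starts at a uniform position, then $\pi$ is still preserved. With a suitable circumference there are never more than $O(K)$ jumps. Yet the time-reversed process, started at any vertex, is very likely to jump at least once. This turns closeness on average into pointwise closeness, with $O(K+\log(1/\eps))$ seeds in total.

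\paragraph{Attaining the optimal mean cost at the same time.}
A second procedure uses a branching random walk, in which heavy vertices have two children and light vertices have none. The resulting tree has constant expected size, but it is sometimes far too large to explore. We explore only a short window of its Euler tour. The tour is a stationary sequence, and a constant fraction of the window consists of light vertices unless the tree is very deep. This allows us to correct for having started at a light vertex. The final algorithm repeats this procedure, and switches to the first one when it has spent as many queries as the first one needs.

\subsubsection{The lower bounds}

Theorem~\ref{thm:lb-general} follows by hiding the edges among isolated vertices. For Theorem~\ref{thm:lb-tree} we follow~\cite{ERR19} in using a randomly labeled complete tree, and in discarding the unlikely event that the algorithm hits the top of the graph twice. We replace each node by $\alpha$ vertices and choose the degree $D$ according to the mean cost. A symmetry argument shows that an algorithm whose budget is small compared to the depth outputs an edge at the root at most about twice as often as it hits the root by a blind guess. A blind guess succeeds with probability $O(q\alpha/n)$, whereas the edges at the root must be output with probability about $D\alpha^2/m$.

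\subsection{Related work}

The closest work is~\cite{ERR19}, whose upper bound is, to our knowledge, the best published one in terms of the arboricity. For general graphs, Eden and Rosenbaum~\cite{ER18} sample an edge with $O(n/\sqrt{\eps m})$ queries. T\v{e}tek and Thorup~\cite{TT22} improved this to $O(n\log(1/\eps)/\sqrt m)$ in expectation. Eden, Narayanan and T\v{e}tek~\cite{ENT23} obtained an exactly uniform edge with $O(n/\sqrt m)$ expected queries, given an estimate of $m$. Sampling many edges is studied in~\cite{EMR21,TT22}, and sampling with independent-set queries in~\cite{AL26}. Eden, Ron and Rosenbaum~\cite{ERR22} extended their algorithm to $k$-cliques, up to factors $(\log n/\eps)^{O(k)}$, and noted a trade-off between the expected and the maximum cost of that algorithm. For estimating $m$, Eden and Seshadhri~\cite{ES26} give a bound of $O(a/\eps^2)$.

Several of our tools have appeared in other settings. Bounding a spectral radius by means of an orientation with small out-degrees is an argument of Hayes~\cite{Hay06}. Random walks with degree-dependent jumps were proposed for network sampling by Avrachenkov, Ribeiro and Towsley~\cite{ART10}. Auxiliary uniform variables that are rotated rather than resampled are used in Monte Carlo methods by Murray and Elliott~\cite{ME12} and by Neal~\cite{Nea20}. Markov chains indexed by trees were studied by Benjamini and Peres~\cite{BP94}, and Lemma~\ref{lem:stationary} and Claim~\ref{clm:swap} are instances of the mass-transport principle~\cite[Chapter~8]{LP16}. We prove what we need from each of these.

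\subsection{Organization}

Section~\ref{sec:alg} proves Theorem~\ref{thm:ub}. Sections~\ref{sec:lb-general} and~\ref{sec:lb-tree} prove Theorems~\ref{thm:lb-general} and~\ref{thm:lb-tree}. Theorem~\ref{thm:main} and Corollary~\ref{cor:tradeoff} are derived at the end of Section~\ref{sec:lb-tree}.

\section{The Algorithm}\label{sec:alg}

In this section $G$ has arboricity at most $\alpha$ and $m\ge m_0$ edges. Replacing $K$ by $\max\{2^{12},\lceil K\rceil\}$ affects only the constants in Theorem~\ref{thm:ub}, so we assume that $K\ge2^{12}$ is an integer. We set
\[
\eta=\frac\eps3,\qquad \rho=\frac{2}{\sqrt K},\qquad r=\left\lceil\frac{4(\Lambda+\log(1/\eta))}{\log K}\right\rceil .
\]
Since $4\rho\le K^{-1/4}$ and $K^{-r/4}\le\eta\alpha/2n$, we have
\begin{equation}\label{eq:r}
2\sqrt{n/\alpha}\,(4\rho)^t\le\eta\qquad\text{for all } t\ge r .
\end{equation}

\subsection{Random walks on graphs of bounded arboricity}

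Let $V_+$ be the set of non-isolated vertices, and let $\Gamma(v)$ be the set of neighbors of $v$. For $v\in V_+$ define
\[
\pi(v)=\frac{d(v)}{2m},\qquad w(v)=\min\Big\{1,\frac{\alpha}{d(v)}\Big\},\qquad \nu(v)=\frac{d(v)w(v)}{Z},
\]
where $Z=\sum_v d(v)w(v)=\sum_v\min\{d(v),\alpha\}$. For real functions on $V_+$ let $\ip fg=\sum_v\pi(v)f(v)g(v)$ and $\|f\|^2=\ip ff$. The random walk operator $(Pf)(v)=\frac1{d(v)}\sum_{u\in\Gamma(v)}f(u)$ is self-adjoint, and it increases neither $\|\cdot\|$ nor the maximum norm $\|\cdot\|_\infty$.

\begin{lem}\label{lem:orient}
We have $Z\ge m$, and hence $\nu\le2\pi$ pointwise. Moreover, every $f$ satisfies $|\ip f{Pf}|\le2\,\|\sqrt w f\|\,\|f\|$.
\end{lem}

\begin{proof}
Partition $E$ into $\alpha$ forests, root each tree, and orient each edge towards the root. The out-degree of $u$ is at most $\min\{d(u),\alpha\}=d(u)w(u)$. Summing over $u$ gives $Z\ge m$. By the Cauchy--Schwarz inequality,
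\[
|\ip f{Pf}|=\frac{2}{2m}\Big|\sum_{u\to v}f(u)f(v)\Big|
\le2\Big(\sum_{u\to v}\frac{f(u)^2}{2m}\Big)^{1/2}\Big(\sum_{u\to v}\frac{f(v)^2}{2m}\Big)^{1/2}
\le2\,\|\sqrt wf\|\,\|f\|.\qedhere
\]
\end{proof}

Let $L=\{v\in V_+:d(v)\le K\alpha\}$ be the set of \emph{light} vertices and $H=V_+\setminus L$ the set of \emph{heavy} vertices. Then $w\ge1/K$ on $L$ and $w<1/K$ on $H$. The operator $P_Hf=\one_H\cdot P(\one_Hf)$ is self-adjoint, so Lemma~\ref{lem:orient} bounds its norm:
\begin{equation}\label{eq:norm}
\|P_Hf\|\le\rho\|f\|\qquad\text{for all }f.
\end{equation}

\begin{lem}\label{lem:pattern}
Let $U_0,\dots,U_t\in\{L,H\}$, and suppose that $U_{i-1}=U_i=H$ for at least $k\ge1$ indices $i$. A random walk $v_0,\dots,v_t$ from any fixed $v_0\in V_+$ satisfies $v_i\in U_i$ for all $i$ with probability at most $\sqrt{n/\alpha}\,\rho^k$.
\end{lem}

\begin{proof}
For any $g$ and any $v\in H$, the Cauchy--Schwarz inequality gives
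\[
(P_Hg)(v)^2\le\frac1{d(v)}\sum_{u\in\Gamma(v)\cap H}g(u)^2\le\frac{1}{(K\alpha)^2}\sum_u d(u)g(u)^2=\frac{2m}{(K\alpha)^2}\|g\|^2 .
\]
As $m\le n\alpha$, it follows that $\|P_Hg\|_\infty\le\rho\sqrt{n/\alpha}\,\|g\|$.

The probability in question is $(A_1\cdots A_t\one)(v_0)$, where $A_if=\one_{U_{i-1}}\cdot P(\one_{U_i}f)$. No $A_i$ increases either norm. Let $i$ be the first index with $U_{i-1}=U_i=H$. By~\eqref{eq:norm}, the function $g=A_{i+1}\cdots A_t\one$ has $\|g\|\le\rho^{k-1}$. Hence $\|A_1\cdots A_ig\|_\infty\le\|P_Hg\|_\infty\le\sqrt{n/\alpha}\,\rho^k$.
\end{proof}

\begin{cor}\label{cor:light}
Let $t\ge r$, and let $v_0,\dots,v_{2t}$ be a random walk from any fixed $v_0\in V_+$. With probability at least $1-\eta$, at least $t/2$ of its terms are light.
\end{cor}

\begin{proof}
If fewer than $t/2$ terms are light, then at least $t$ of the $2t$ steps join two heavy terms. There are at most $2^{2t+1}$ such patterns. Now apply Lemma~\ref{lem:pattern} and~\eqref{eq:r}.
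\end{proof}

Let $R$ be the Markov kernel that, at $v$, jumps to an independent sample from $\nu$ with probability $w(v)$, and otherwise stays at $v$. It is self-adjoint because $\pi w$ is proportional to $\nu$. Let $M=(P+R)/2$.

\begin{lem}\label{lem:gap}
If $\ip f\one=0$, then $\|Mf\|\le\frac78\|f\|$.
\end{lem}

\begin{proof}
Let $\bar f=\sum_v\nu(v)f(v)$ and $g=f-\bar f$. Since $\pi w=\frac Z{2m}\nu$,
\[
\ip f{Rf}=\ip f{(1-w)f}+\tfrac{Z}{2m}\bar f^{\,2}\ge0
\qquad\text{and}\qquad
\ip f{(I-R)f}=\|\sqrt wg\|^2 .
\]
The first relation shows that all eigenvalues of $M$ are at least $-1/2$. By Lemma~\ref{lem:orient}, $\ip g{Pg}\le\frac12\|g\|^2+2\|\sqrt wg\|^2$. Also $\|f\|\le\|g\|$ because $f$ is orthogonal to the constants, and $\ip g{(I-P)g}=\ip f{(I-P)f}\ge0$. Therefore
\[
\tfrac12\|f\|^2\le\tfrac12\|g\|^2\le\ip f{(I-P)f}+2\ip f{(I-R)f}\le4\ip f{(I-M)f}.
\]
So on the orthogonal complement of the constants, the eigenvalues of $M$ lie in $[-1/2,7/8]$.
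\end{proof}

\subsection{A procedure that rarely fails}

Set
\[
s=\lceil8\ln(10K/\eta)\rceil,\qquad b=\lceil r/2K\rceil,\qquad T=4Kb+1,\qquad S=s+4K+2 .
\]

\procbox{\cw}{
\item\label{st:seeds} Repeat $\lceil2a_0S\rceil$ times: choose $u\in V$ uniformly, and keep it as a \emph{seed} with probability $\min\{d(u),\alpha\}/\alpha$. If fewer than $S$ seeds are kept, \textbf{return} \FAIL.
\item\label{st:mix} Let $v$ be the first seed. Perform $s$ steps of the chain $M$ from $v$, using the next unused seed for each jump. Let $v$ now denote the vertex reached.
\item\label{st:clock} Choose $\phi\in[0,b)$ uniformly. Perform $T$ rounds, each consisting of three operations:
 \begin{enumerate}
 \item[(a)] Replace $v$ by a uniformly random neighbor of $v$.
 \item[(b)] Replace $\phi$ by $(\phi+w(v))\bmod b$.
 \item[(c)] If $\phi<w(v)$, then \emph{jump}: replace $v$ by the next unused seed, and then choose $\phi\in[0,w(v))$ uniformly.
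 \end{enumerate}
\item \textbf{Return} $v$.
}

A jump occurs in (c) exactly when the clock $\phi$ has wrapped around in (b). After a jump we have $\phi<1$, and each round adds at most $1$. Jumps are therefore at least $b$ rounds apart, and Step~\ref{st:clock} makes at most $\lceil T/b\rceil=4K+1$ of them. So $S$ seeds always suffice. Each move to a neighbor takes one neighbor query and one degree query. Thus the procedure never makes more than
\begin{equation}\label{eq:B}
B=\lceil2a_0S\rceil+2(s+T)=O\left(a_0\Big(K+\log\frac1\eps\Big)+\frac\Lambda{\log K}\right)
\end{equation}
queries.

\begin{lem}\label{lem:clock}
\cw\ returns each $v\in V_+$ with probability in $[1-3\eta,1+2\eta]\cdot\pi(v)$.
\end{lem}

\begin{proof}
Each attempt in Step~\ref{st:seeds} yields a seed with probability $Z/n\alpha\ge1/a_0$. The expected number of seeds is thus at least $2S$, and by the Chernoff bound the step fails with probability at most $\exp(-S/4)\le\eta$. Given that it does not fail, the first $S$ seeds are independent samples from $\nu$. It therefore suffices to show that, with independent seeds from $\nu$, each $v$ is returned with probability $(1\pm2\eta)\pi(v)$.

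Since $M$ is self-adjoint, the vertex reached in Step~\ref{st:mix} has density $f=M^s(\nu/\pi)$ with respect to $\pi$. As $0\le\nu/\pi\le2$, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:f}
\|f-1\|_\infty\le1\qquad\text{and}\qquad\|f-1\|\le(7/8)^s\le\frac{\eta}{10K}.
\end{equation}

\emph{Reversing time.}
Let $\mu$ be the product of $\pi$ and the uniform distribution on $[0,b)$, and let $J=\{(v,\phi):\phi<w(v)\}$. Because $\nu$ is proportional to $\pi w$, operation (c) replaces a state in $J$ by an independent sample from $\mu$ conditioned on $J$. Suppose that the state has density $F$ with respect to $\mu$. Operation (a) changes the density to $\frac1{d(v)}\sum_{u\in\Gamma(v)}F(u,\phi)$. Operation (b) changes it to $F(v,(\phi-w(v))\bmod b)$. Operation (c) replaces it on $J$ by its $\mu$-average over $J$, and leaves it unchanged elsewhere.

Define a \emph{backward round} to be operation (c), followed by replacing $\phi$ by $(\phi-w(v))\bmod b$, followed by operation (a). By the previous paragraph, the density at the end of Step~\ref{st:clock} is
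\[
F_T(v,\phi)=\E[f(u)],
\]
where $u$ is the vertex reached by $T$ backward rounds from $(v,\phi)$. We fix $(v,\phi)$ and show that $\E|f(u)-1|\le2\eta$. Integrating over $\phi$ then finishes the proof.

\emph{Backward runs without a jump.}
Let $t=2Kb$, so that $t\ge r$ and $T=2t+1$. Until its first jump, the backward process follows a random walk $v=v_0,v_1,\dots$. In a round without a jump, the clock decreases by $w(v_i)$ and does not wrap around. So if there is no jump at all, then $\sum_{i=0}^{2t}w(v_i)\le\phi<b$. Each light term contributes at least $1/K$ to this sum, so fewer than $Kb=t/2$ terms are light. By Corollary~\ref{cor:light} this has probability at most $\eta$. By~\eqref{eq:f}, these runs contribute at most $\eta$ to $\E|f(u)-1|$.

\emph{Backward runs with a jump.}
A backward round with a jump ends with $\phi\ge b-1$. A round without a jump decreases $\phi$ by at most $1$, and a jump requires $\phi<1$. Hence backward jumps are also at least $b$ rounds apart, and there are at most $4K+1$ of them. If a $j$th jump occurs, let $u_j$ be the vertex at which the process would end if all later jumps were suppressed. (The two processes make the same moves until the next jump.) Conditioned on the history before the $j$th jump, $u_j$ is the endpoint of a random walk of fixed length started from $\nu$. As $\nu\le2\pi$ and $\pi$ is stationary, the law of $u_j$ is at most $2\pi$ pointwise. The true endpoint $u$ is the vertex $u_j$ belonging to the last jump. So these runs contribute at most
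\[
(4K+1)\cdot2\sum_x\pi(x)|f(x)-1|\le10K\|f-1\|\le\eta.\qedhere
\]
\end{proof}

\subsection{A procedure with constant expected cost}

Let $\TT$ be the infinite $3$-regular tree, with a fixed cyclic order on the three neighbors of each node. An \emph{arc} is an ordered pair $(y,z)$ of adjacent nodes, and $z$ is its \emph{head}. Fix an arc $e_0=(o',o)$. Define a random map $X:\TT\to V_+$ as follows. The value $X(o)$ has distribution $\pi$. Moving away from $o$, each node independently receives a uniformly random neighbor, in $G$, of the value at the preceding node.

For a finite subtree $F$ containing $o$ and a homomorphism $x:F\to G$, the probability that $X$ agrees with $x$ on $F$ is
\[
\frac1{2m}\prod_{z\in F}d(x(z))^{1-\deg_F(z)} .
\]
This expression does not single out $o$. Hence the law of $X$ is invariant under the automorphisms of $\TT$.

Call a node $z$ light or heavy according to $X(z)$. Define the \emph{successor} of an arc by
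\[
\sigma_X(y,z)=\begin{cases}(z,y)&\text{if $z$ is light,}\\ (z,y')&\text{if $z$ is heavy, where $y'$ follows $y$ in the cyclic order at $z$.}\end{cases}
\]
This maps the arcs entering $z$ bijectively to the arcs leaving $z$, so $\sigma_X$ is a bijection on the set of arcs. For $i\in\mathbb Z$, let $Y_i$ be the value of $X$ at the head of $\sigma_X^i(e_0)$. In particular $Y_0=X(o)$.

\begin{lem}\label{lem:stationary}
The sequence $(Y_i)_{i\in\mathbb Z}$ is stationary.
\end{lem}

\begin{proof}
For each arc $e$ there is a unique automorphism $\gamma_e$ of $\TT$ that preserves the cyclic orders and maps $e_0$ to $e$. It satisfies $\sigma_{X\circ\gamma_e}=\gamma_e^{-1}\sigma_X\gamma_e$. Let $X'=X\circ\gamma_{\sigma_X(e_0)}$. The sequence defined by $X'$ is $(Y_{i+1})_{i\in\mathbb Z}$, so it suffices to show that $X'$ has the law of $X$. For any measurable set $A$,
\[
\Pr[X'\in A]=\sum_e\Pr[\sigma_X(e_0)=e,\ X\circ\gamma_e\in A]
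=\sum_e\Pr[\sigma_X(\gamma_e^{-1}e_0)=e_0,\ X\in A].
\]
In the second equality we used that $\sigma_X(e_0)=e$ is equivalent to $\sigma_{X\circ\gamma_e}(\gamma_e^{-1}e_0)=e_0$, and that $X\circ\gamma_e$ has the law of $X$. The map $e\mapsto\gamma_e^{-1}e_0$ is an involution on the arcs, and exactly one arc has successor $e_0$. So the last sum is $\Pr[X\in A]$.
\end{proof}

Deleting the edge $\{o,o'\}$ splits $\TT$ into two binary trees, rooted at $o$ and $o'$. Removing all proper descendants of light nodes leaves two \emph{pruned trees}. In these, heavy nodes have two children and light nodes have none. Let $W=6r$, and let $N_i$ be the number of light terms among $Y_i,\dots,Y_{i+W-1}$.

\begin{lem}\label{lem:window}
For every $v\in V_+$ we have $\Pr[N_0\ge W/8\mid Y_0=v]\ge1-\eta$.
\end{lem}

\begin{proof}
There are $2\cdot2^r$ downward paths with $r+1$ nodes that start at $o$ or $o'$. Given $X(o)$ and $X(o')$, the values along each of them form a random walk. By Lemma~\ref{lem:pattern} and~\eqref{eq:r}, with probability at least $1-\eta$ none of these paths is entirely heavy. Assume that this is so.

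Both pruned trees are then finite. The heads of $e_0,\sigma_X(e_0),\sigma_X^2(e_0),\dots$ traverse the depth-first tour of the pruned tree of $o$, then that of $o'$, and so on alternately. A tour lists each heavy node three times and each light node once. A subtree with $k$ heavy nodes has $k+1$ light nodes, so at least a quarter of the $4k+1$ terms in its tour are light. Any initial segment of the traversal consists of complete tours of subtrees, together with at most three occurrences of each heavy node on a single downward path from $o$ or $o'$. That path has at most $r$ heavy nodes. Hence $N_0\ge(W-3r)/4=W/8$.
\end{proof}

\procbox{\tw}{
\item\label{st:start} Choose $u\in V$ uniformly. If $d(u)\le K\alpha$, continue with probability $d(u)/K\alpha$. In all other cases \textbf{return} \FAIL.
\item Set $X(o)=u$ and choose $j\in\{0,\dots,W-1\}$ uniformly. Compute $Y_{-j},\dots,Y_{W-1-j}$ by applying $\sigma_X$ and $\sigma_X^{-1}$ repeatedly to $e_0$. The value of $X$ at a node is generated, and stored, when that node is first reached.
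\item If $N_{-j}\ge W/8$, \textbf{return} $Y_{-j}$ with probability $W/(8N_{-j})$. In all other cases \textbf{return} \FAIL.
}

\begin{lem}\label{lem:tree}
\tw\ returns each $v\in V_+$ with probability $p_v\in[1-\eta,1]\cdot\frac{\pi(v)}{4Ka}$. It makes $O(r)$ queries in the worst case and $O(1)$ queries in expectation.
\end{lem}

\begin{proof}
Step~\ref{st:start} continues with a given light vertex $u$ with probability $\frac{d(u)}{nK\alpha}=\frac2{Ka}\pi(u)$. Let $\beta(N)=W/(8N)$ if $N\ge W/8$, and let $\beta(N)=0$ otherwise. By Lemma~\ref{lem:stationary},
\begin{align*}
p_v&=\frac2{KaW}\sum_{j=0}^{W-1}\E\big[\one\{Y_0\in L\}\,\one\{Y_{-j}=v\}\,\beta(N_{-j})\big]\\
&=\frac2{KaW}\sum_{j=0}^{W-1}\E\big[\one\{Y_j\in L\}\,\one\{Y_0=v\}\,\beta(N_0)\big]\\
&=\frac2{KaW}\,\E\big[\one\{Y_0=v\}\,N_0\,\beta(N_0)\big]
=\frac{\pi(v)}{4Ka}\,\Pr[N_0\ge W/8\mid Y_0=v].
\end{align*}
The first statement now follows from Lemma~\ref{lem:window}.

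The procedure reaches only the endpoints of $W$ consecutive arcs. These are at most $W+1$ nodes, and each costs at most two queries. Moreover, the set of arcs with both endpoints in the pruned trees is closed under $\sigma_X$ and $\sigma_X^{-1}$, so all nodes reached lie in the pruned trees. If these trees have $k$ heavy nodes in total, then they have $2k+2$ nodes. When $X(o)$ has law $\pi$, a given downward path with $i+1$ nodes is entirely heavy with probability $\ip{\one_H}{P_H^i\one_H}\le\rho^i$. Hence $\E[k]\le2\sum_{i\ge0}(2\rho)^i\le4$. Since Step~\ref{st:start} continues with each $u$ with probability at most $\pi(u)$, the expected number of queries is $O(1)$.
\end{proof}

\subsection{Combining the two procedures}

Recall the bound $B$ from~\eqref{eq:B}.

\procbox{\se$(n,\alpha,\eps,K,m_0)$}{
\item\label{st:loop} While no vertex has been obtained and fewer than $B$ queries have been made, run \tw\ to completion with fresh randomness.
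\item\label{st:fallback} If no vertex has been obtained, run \cw. If it fails, \textbf{return} \FAIL.
\item \textbf{Return} a uniformly random edge incident to the vertex obtained.
}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Each run of \tw\ makes at least one query and at most $O(r)$ queries. So the algorithm terminates, and its budget is $2B+O(r)=O(B)$.

Let $\kappa$ be the number of runs of \tw, and let $p=\sum_vp_v$. Whether the $i$th run takes place depends only on the earlier runs. Hence Step~\ref{st:loop} obtains $v$ with probability $\E[\kappa]\,p_v$, and in particular $\E[\kappa]\le1/p$. Given that this step obtains a vertex, the vertex is $v$ with probability $p_v/p$. By Lemma~\ref{lem:tree}, this lies in $[1-\eta,1/(1-\eta)]\cdot\pi(v)$. Given that it does not, Lemma~\ref{lem:clock} applies. Altogether each $v$ is obtained with probability $(1\pm\eps)\pi(v)$. An edge $\{u,v\}$ is therefore returned with probability
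\[
(1\pm\eps)\Big(\frac{\pi(u)}{d(u)}+\frac{\pi(v)}{d(v)}\Big)=\frac{1\pm\eps}{m}.
\]

Let $q_1$ be the expected number of queries in Step~\ref{st:loop}. By Wald's identity and Lemma~\ref{lem:tree}, $q_1=O(1/p)=O(Ka)$. The procedure \cw\ is run only if Step~\ref{st:loop} made at least $B$ queries, which by Markov's inequality has probability at most $q_1/B$. It then makes at most $B$ queries. The expected total is thus at most $2q_1+O(1)=O(Ka)$.
\end{proof}

\begin{rem}\label{rem:fail}
Some authors, e.g.~\cite{AL26}, allow failure with probability $1/3$ and require only that the output be pointwise $\eps$-close to uniform conditioned on success. For this variant, replace $B$ in Step~\ref{st:loop} by a large constant times $Ka_0$, and fail instead of running \cw. The proof above gives budget $O(Ka_0+(\Lambda+\log(1/\eps))/\log K)$. For $\eps\le1/4$, every algorithm for this variant is a $1/2$-sampler, so our lower bounds for constant accuracy apply to it. Taking $K=\sqrt{4+\Lambda/a}$, we see that in the range of Theorem~\ref{thm:lb-tree} the optimal budget for this variant is $\Theta(a+\Lambda/\log(2+\Lambda/a))$ whenever $\eps\le1/4$ and $\log(1/\eps)=O(a+\Lambda)$.
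\end{rem}

\section{General Lower Bound}\label{sec:lb-general}

In both lower bounds we fix one graph $G\in\cG$. We give its vertices the labels $1,\dots,n$ in uniformly random order, and we order each adjacency list uniformly and independently. A label is a \emph{guess} if it first appears as an argument of a query rather than as an answer. Each query introduces at most two new labels. Conditioned on the history and on the positions of all earlier labels, the position of a guess is uniform among the vertices not yet seen.

\begin{proof}[Proof of Theorem~\ref{thm:lb-general}]
The assumptions give $\alpha\le n/2$, $a\le n$ and $m<\binom n2$. A sampler that has made no query therefore cannot return an edge. Hence $q\ge1/2$ and $Q\ge1$.

Suppose first that $m\le(1-c)\alpha(n-\alpha)$. We may assume $n\ge2/c$, since otherwise the bounds just noted suffice. Let $G$ consist of a bipartite graph with $m$ edges and sides of sizes $\alpha$ and $\lceil m/\alpha\rceil$, which we call the \emph{core}, together with isolated vertices. It is a union of $\alpha$ stars, so $G\in\cG$. The core has $k=\alpha+\lceil m/\alpha\rceil\le3n/a$ vertices, and $n-k\ge\lfloor cn/2\rfloor\ge cn/4$.

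Let $t\le cn/16$ be a nonnegative integer. During the first $t$ queries, each guess lands in the core with conditional probability at most $x=k/(n-2t)$. We have $x\le6/a$ and $1-x\ge c/8$. So all these guesses miss the core with probability at least
\[
(1-x)^{2t}\ge\exp\Big(-\frac{2tx}{1-x}\Big)\ge\exp\Big(-\frac{96\,t}{ca}\Big).
\]
In that case some isolated vertex is still unseen. Every label is then isolated in some labeling consistent with the answers, and the sampler cannot yet return an edge. It fails with probability at most $\eps$, so
\[
\Pr[\text{more than $t$ queries are made}]\ge\exp\Big(-\frac{96\,t}{ca}\Big)-\eps .
\]
If $Q\le cn/16$, taking $t=Q$ gives $Q\ge\frac{c}{96}\,a\ln(1/\eps)$. Taking $t=\lfloor ca/400\rfloor$ gives $q\ge(t+1)/4\ge ca/1600$.

For the bound on $q$ in the full range, use $c=1/2$ if $m\le\alpha(n-\alpha)/2$. Otherwise $a<4$, and $q\ge1/2$ suffices.
\end{proof}

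\section{Lower Bound for Blown-up Trees}\label{sec:lb-tree}

Theorem~\ref{thm:lb-tree} will follow from the next proposition.

\begin{prop}\label{prop:root}
Let $m\le\alpha(n-\alpha)$, and suppose that an $\eps$-sampler for $\cG$ has mean cost $q$ and budget $Q$. Let $t=Q+1$. If an integer $D\ge2$ satisfies $8t^2D^{4t+4}\le m/\alpha^2$, then $D\le(16q+18)/a$.
\end{prop}

In the next two subsections we assume the hypotheses of the proposition. Note that they imply $8t^2D^{4t+4}\le n/\alpha$.

\subsection{The construction}

The \emph{blow-up} of a tree replaces each node $z$ by an independent set $U_z$ of $\alpha$ vertices, and each edge by a complete bipartite graph. Let $G_\infty$ be the blow-up of the infinite $D$-regular tree, rooted at a node $z_0$. The \emph{depth} of a vertex in $U_z$ is the distance from $z_0$ to $z$. Let $h=2t+1$, and let $G_0$ be the subgraph of $G_\infty$ induced by the vertices of depth at most $h$. It has $n_0\le\alpha D^{h+1}\le n$ vertices and $\alpha(n_0-\alpha)\le m$ edges.

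To obtain $G$, add $n-n_0$ vertices, and declare their depth to be $h+1$. Join them to one set $U_z$ of depth $h$ by $m-\alpha(n_0-\alpha)$ edges. This is possible because $m\le\alpha(n-\alpha)$. Adjacent vertices of $G$ have depths that differ by exactly one, and each vertex has at most $\alpha$ neighbors of smaller depth. Placing the edges to those neighbors in distinct classes partitions $E$ into $\alpha$ forests. Thus $G\in\cG$. Exactly $D\alpha^2$ edges meet $U_{z_0}$.

\subsection{Transcripts and their embeddings}

We run the sampler on the random labeling of $G$ described in Section~\ref{sec:lb-general}. We reveal the degree of each label for free when it first appears. If the sampler returns an edge, we let it make a final pair query on that edge. It now makes at most $t$ queries, and at most $q+1$ in expectation.

Fix the coins of the sampler. Let $\tau$ be a \emph{transcript}, that is, a complete sequence of queries and answers, that has positive probability. The \emph{revealed graph} of $\tau$ has the labels in $\tau$ as its vertices, and its edges are those revealed by neighbor queries and by positive pair queries. It has at most $t$ edges. In each of its components, the label that appeared first is a guess.

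An \emph{embedding} of a set of labels in a graph is an injective map to the vertices that respects the degrees, edges and non-edges that $\tau$ reveals for these labels. An embedding of $\tau$ is an embedding of all its labels in $G$.

\begin{claim}\label{clm:equal}
For every embedding $\psi$ of $\tau$, the probability that the transcript is $\tau$ and that each label $x$ in $\tau$ lies at $\psi(x)$ is a number $p(\tau)$ that does not depend on $\psi$.
\end{claim}

\begin{proof}
Suppose that $\tau$ contains $k$ labels, that label $x$ has degree $d_x$, and that $j_x$ entries of its adjacency list are revealed. The event says exactly that these $k$ labels lie at the prescribed vertices, and that the revealed entries point to the prescribed neighbors. Its probability is $\frac{(n-k)!}{n!}\prod_x\frac{(d_x-j_x)!}{d_x!}$.
\end{proof}

Suppose that $\tau$ ends with the output of an edge, and let $C$ be the component of the revealed graph that contains this edge. For a label $x\in C$, let $\Psi_x(\tau)$ be the set of embeddings of $\tau$ that map $x$ into $U_{z_0}$ and map every label outside $C$ to depth greater than $t+1$.

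\begin{claim}\label{clm:swap}
$|\Psi_x(\tau)|=|\Psi_y(\tau)|$ for all $x,y\in C$.
\end{claim}

\begin{proof}
An embedding of $C$ that maps $x$ into $U_{z_0}$ maps all of $C$ to depth at most $t$. Its image is disjoint from, and non-adjacent to, the vertices of depth greater than $t+1$. The transcript reveals no edge between $C$ and the other labels. Hence $|\Psi_x(\tau)|$ is a product of two numbers. One counts the embeddings of the labels outside $C$ at depth greater than $t+1$, and does not depend on $x$. The other counts the embeddings of $C$ in $G$ that map $x$ into $U_{z_0}$.

Up to depth $t$, the graphs $G$ and $G_\infty$ agree, including in their degrees. So the second number may be computed in $G_\infty$. For each node $z$, fix an automorphism of the infinite regular tree that exchanges $z_0$ and $z$, and lift it to $G_\infty$. It gives a bijection between the embeddings of $C$ that map $x$ into $U_{z_0}$ and $y$ into $U_z$, and those that map $y$ into $U_{z_0}$ and $x$ into $U_z$. Summing over $z$ proves the claim.
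\end{proof}

\subsection{Completing the analysis}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
Consider the following events:
\begin{itemize}
\item $\mathcal E_0$: the sampler returns an edge that meets $U_{z_0}$.
\item $\mathcal E_1$: some guess lies in $U_{z_0}$.
\item $\mathcal E_2$: at least two guesses lie in $G_0$.
\end{itemize}
Fix the coins. For a transcript $\tau$ that outputs an edge, let $x_1,x_2$ be the labels of its endpoints, and let $y$ be the label of its component $C$ that appeared first.

Suppose that $\mathcal E_0$ occurs. Then the guess $y$ has depth at most $t$. If some label outside $C$ has depth at most $t+1$, then the first label of its component is a second guess of depth at most $2t+1=h$, and $\mathcal E_2$ occurs. Otherwise the true positions of the labels form an embedding in $\Psi_{x_1}(\tau)\cup\Psi_{x_2}(\tau)$. By Claims~\ref{clm:equal} and~\ref{clm:swap}, summing over the transcripts that output an edge,
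\[
\Pr[\mathcal E_0]\le\Pr[\mathcal E_2]+2\sum_\tau p(\tau)\,|\Psi_y(\tau)|\le\Pr[\mathcal E_2]+2\Pr[\mathcal E_1].
\]
The inequality between the outer terms remains true after averaging over the coins.

At most $2t\le n/2$ vertices are ever seen, and the expected number of guesses is at most $2(q+1)$. Therefore
\[
\Pr[\mathcal E_1]\le2(q+1)\cdot\frac{2\alpha}n
\qquad\text{and}\qquad
\Pr[\mathcal E_2]\le\binom{2t}2\Big(\frac{2n_0}n\Big)^2\le8t^2D^{4t+4}\frac{\alpha^2}{n^2}\le\frac\alpha n .
\]
On the other hand, $\Pr[\mathcal E_0]\ge(1-\eps)D\alpha^2/m\ge D\alpha^2/2m$. Hence $D\alpha^2/2m\le(8q+9)\alpha/n$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-tree}]
Let $D=\lfloor(16q+18)/a\rfloor+2$. This violates the conclusion of Proposition~\ref{prop:root}, so $m/\alpha^2<8t^2D^{4t+4}$ for $t=Q+1$. Since $Q\ge1$ and $D\le16(2+q/a)$, we get $\log(m/\alpha^2)=O(Q\log(2+q/a))$. Finally, $\Lambda=\log(m/\alpha^2)+\log(2a)$. A sampler with budget $Q$ also has mean cost $Q$, so Theorem~\ref{thm:lb-general} gives $\log(2a)\le2a=O(Q)$.
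\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $n+1$ queries one can read all the degrees and return an exactly uniform edge. For the other upper bound, apply Theorem~\ref{thm:ub} with $m_0=m$ and $K=\sqrt{4+\Lambda/a}$. Then $\log K\ge\frac12\log(2+\Lambda/a)$. Also $Ka=O(a+\Lambda/\log(2+\Lambda/a))$, because $\sqrt{4+x}=O(1+x/\log(2+x))$ for $x\ge0$.

For the lower bound, apply Theorem~\ref{thm:lb-tree} with $q=Q$. Either $Q\ge\Lambda$, or $Q\log(2+\Lambda/a)\ge Q\log(2+Q/a)=\Omega(\Lambda)$. In both cases $Q=\Omega(\Lambda/\log(2+\Lambda/a))$. The remaining term is given by Theorem~\ref{thm:lb-general}: by its second statement when $c$ is fixed, and by its first when $\eps$ is fixed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
The three conditions are necessary by Theorems~\ref{thm:lb-general} and~\ref{thm:lb-tree}. If they hold, apply Theorem~\ref{thm:ub} with $m_0=m$ and $K=2+q/a$. The mean cost is $O(q)$, and the budget is $O(q+a\log(1/\eps)+\Lambda/\log(2+q/a))=O(Q)$.
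\end{proof}

\end{document}
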